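\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{algo}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Thresholding for codimension two motion by mean curvature:\\ a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The thresholding scheme for filaments repeatedly diffuses a planar vector field and projects it onto the unit circle. Laux and Yip proved that, while the mean curvature flow of the filament is smooth, the energy of the scheme can concentrate only on that flow, and that elsewhere the iterates subconverge to a harmonic map heat flow. We give a short, self-contained proof of their theorem. Its main step exchanges two consecutive iterates in a weighted integral and estimates the cost by Kato's inequality. Minimizing movements and inner variations are not needed. The resulting energy inequality has no additive error term, and the logarithmic hypothesis on the total initial energy can be dropped.
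\end{abstract}

\section{Introduction}

\subsection{Motivation}

Merriman, Bence and Osher \cite{MBO} proposed to move a hypersurface by its mean curvature by alternating linear diffusion with a pointwise projection. Ruuth, Merriman, Xin and Osher \cite{RMXO} adapted this idea to curves in three dimensions. The curve is encoded as the singular set of a field with values in $\Sph^1$, and one time step reads
\[
u^n=\frac{G_h*u^{n-1}}{|G_h*u^{n-1}|},
\]
where $G_h$ is the heat kernel at time $h$.

Convergence of this scheme was proved by Laux and Yip \cite{LY}. The difficulty is that no comparison principle is available and that the natural energy of a filament diverges like $|\log h|$. One has to show that the energy nevertheless stays bounded away from the curve $\Gamma_t$ moving by mean curvature. In \cite{LY} this estimate is obtained from a localized minimizing movements principle, an approximate Euler--Lagrange equation for inner variations, and a fourth-order expansion of commutators. Several families of error terms arise, and they are controlled through the logarithmic bound on the total energy. The purpose of this note is to replace that argument by a direct computation on a single time step.

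\subsection{Idea of proof}

Let $f=u^{n-1}$, $g=u^n$ and $v=G_h*f$. We compare the two mixed energy densities
\[
1-g\cdot G_h*f=1-|v|\qquad\text{and}\qquad 1-f\cdot G_h*g .
\]
The first lies pointwise below the energy density $1-f\cdot G_h*f$ of the old state. The second is the energy density of the new state plus dissipation terms. Their integrals agree because $G_h$ is even, and so the total energy decreases.

If we insert a weight $w$, the exchange of $f$ and $g$ has a cost. By Taylor's formula, the cost is determined by the first two moments in $z$ of the non-negative kernel $G_h(z)(1-g(x)\cdot f(x+z))$. These involve $g\cdot\nabla v$ and $g\cdot\nabla^2v$, and since $g=v/|v|$,
\[
g\cdot\nabla v=\nabla|v|,\qquad g\cdot\nabla^2v\le\nabla^2|v|.
\]
Thus both moments can be expressed, or estimated, through the scalar $1-|v|$. If $\nabla^2w\le\Id$, the cost turns out to be at most $h\int(2-\Delta w)(1-|v|)\,dx$ plus a remainder of order $h^{3/2}\int(1-|v|)\,dx$.

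Near $\Gamma_t$ we take $w=\frac12\operatorname{dist}^2(\cdot,\Gamma_t)+\sqrt h$. Mean curvature flow gives $\partial_tw-\Delta w+2\le Cw$, and the summand $\sqrt h$ absorbs the remainder. The weighted energy therefore grows by at most a factor $1+Ch$ in each step.

\subsection{Related work}

The closest work is \cite{LY}, which contains the only earlier proof of the theorem known to us. We take from it the energy and the overall plan: a Gronwall estimate with the squared distance as weight, followed by compactness. Lemma~\ref{lem:mono} extends its monotonicity formula \cite[Lemma~2.8]{LY} from one field to two. The first-order expansion in the proof of Lemma~\ref{lem:diss} and the passage to the limit also follow ideas from that paper. All of these steps are proved below. What is new is Lemma~\ref{lem:exchange}, together with the shift of the weight by $\sqrt h$.

Thresholding energies were introduced by Esedo\u{g}lu and Otto \cite{EO}, and localized by Laux and Otto \cite{LO}. The description of mean curvature flow through the squared distance is due to De~Giorgi and to Ambrosio and Soner \cite{AS}. Lin \cite{Lin} used this function as a weight for the Ginzburg--Landau equation. The wedge product form of the harmonic map heat flow goes back to Chen \cite{Chen}, and \eqref{eq:kato} is a matrix form of Kato's inequality \cite{Kato}.

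Lyapunov functionals that pair two consecutive states are classical for finite threshold networks \cite{GO,GFP}. The unweighted integral of our identity \eqref{eq:split} amounts to the energy identity of Koch, Melcher and S\"uli \cite{KMS}, who treat the Poisson kernel and data of finite energy.

\subsection{Structure of the paper}

Section~\ref{sec:filament} states the theorem (\S\ref{sec:main}), compares it with the formulation in \cite{LY} (\S\ref{sec:remarks}), and lists the energy inequality and the four lemmas behind it (\S\ref{sec:lemmas}). Section~\ref{sec:proofs} contains the proofs.

\section{Mean curvature flow of a filament}\label{sec:filament}

Let $\Gamma_t\subset\T^3=\R^3/\mathbb Z^3$, $t\in[0,T)$, be closed embedded curves with a smooth parametrization $\gamma$ that satisfies
\begin{equation}\label{eq:mcf}
\partial_t\gamma=\kappa\mathbf N,
\end{equation}
where $\kappa\mathbf N$ is the curvature vector. We set
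\[
d(x,t):=\operatorname{dist}(x,\Gamma_t),\qquad \Gamma:=\{d=0\},\qquad U:=(\T^3\times(0,T))\setminus\Gamma .
\]
Functions on $\T^3$ are identified with periodic functions on $\R^3$. Integrals in $x$ are over $\T^3$, integrals in $z$ are over $\R^3$, and $\|\cdot\|$ is the norm of $L^2(\T^3)$. The heat kernel is $G_t(z)=(4\pi t)^{-3/2}\exp(-|z|^2/4t)$.

\subsection{Main result}\label{sec:main}

\begin{algo}\label{algo}
Fix $h>0$ and a measurable $u^0\colon\T^3\to\Sph^1$, which may depend on $h$. For $n\ge1$ perform the following two steps.
\begin{enumerate}
\item Diffusion: $v^n:=G_h*u^{n-1}$.
\item Projection: $u^n:=v^n/|v^n|$.
\end{enumerate}
\end{algo}

The field $v^n$ is real analytic, and it is not identically zero because $G_h*$ is injective. Hence $u^n$ is defined almost everywhere. We write $u^h(t):=u^n$ for $t\in[nh,(n+1)h)$, and $\partial_t^hV(t):=(V(t)-V(t-h))/h$.

\begin{defn}
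For $f\colon\T^3\to\Sph^1$ and a bounded weight $w\geq0$, let
\[
E_h(f,w):=\frac1h\int w\,(1-f\cdot G_h*f)\,dx,\qquad E_h(f):=E_h(f,1).
\]
\end{defn}

\begin{thm}\label{thm:main}
Let $\Gamma_t$ be as above, and suppose that, with $M$ independent of $h$,
\begin{equation}\label{eq:hyp}
E_h\big(u^0,d^2(\cdot,0)\big)\le M .
\end{equation}
Then every sequence $h\downarrow0$ has a subsequence along which, for some $u\in H^1_\loc(U;\Sph^1)$,
\begin{align}
u^h&\to u&&\text{in }L^2(\T^3\times(0,T)),\label{eq:c1}\\
\nabla G_h*u^h&\rightharpoonup\nabla u&&\text{in }L^2_\loc(U),\label{eq:c2}\\
\partial_t^h(G_h*u^h)&\rightharpoonup\partial_tu&&\text{in }L^2_\loc(U).\label{eq:c3}
\end{align}
The limit is a weak solution of the harmonic map heat flow
\begin{equation}\label{eq:hmhf}
\partial_tu-\Delta u=|\nabla u|^2u\qquad\text{in }U.
\end{equation}
The energy concentrates only on $\Gamma_t$: for every $T'<T$ there is a constant $C$ such that
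\begin{equation}\label{eq:limit}
\esssup_{0<t<T'}\int d^2|\nabla u|^2\,dx+\int_0^{T'}\!\!\int d^2|\partial_tu|^2\,dx\,dt\le C
\end{equation}
and, for all sufficiently small $h$,
\begin{equation}\label{eq:conf}
\sup_{0\le t\le T'}E_h\big(u^h(t),d^2(\cdot,t)\big)\le C .
\end{equation}
\end{thm}

\subsection{Remarks about the main result}\label{sec:remarks}

(1) Theorem~\ref{thm:main} contains \cite[Theorem~2.2]{LY}. The initial data there satisfy two conditions. One is $c|\log h|\le E_h(u^0)\le C|\log h|$, which we do not use. The other is a uniform bound on the energy weighted with a truncation of $\frac12d^2(\cdot,0)$. On the torus this truncation is comparable to $d^2(\cdot,0)$, so that condition is \eqref{eq:hyp}.

\medskip\noindent
(2) The vorticity set of \cite{LY} is the support of a weak limit of the measures
\[
\mu_h(t):=\frac{1-u^h\cdot G_h*u^h}{h|\log h|}\,dx .
\]
By \eqref{eq:conf}, the integral of $d^2$ against $\mu_h(t)$ is at most $C/|\log h|$. Every such limit is therefore supported in $\Gamma_t$. As in \cite{LY}, no lower bound on the limit measure is asserted.

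\medskip\noindent
(3) The proof also applies to closed submanifolds of codimension two in a torus of any dimension. Apart from constants, only \eqref{eq:eta} changes. With $\eta$ and $y$ as in the proof of Lemma~\ref{lem:weight}, let $a_i$ be the eigenvalues of the second fundamental form paired with $y$. Then $\nabla^2\eta$ has the eigenvalues $1$, $1$ and $-a_i/(1-a_i)$, and $\partial_t\eta-\Delta\eta+2=\sum_ia_i^2/(1-a_i)$.

\subsection{Main propositions and lemmas}\label{sec:lemmas}

Fix $T'<T$. Constants $C$ may change from line to line and are independent of $h$ and $n$. We abbreviate
\[
P:=G_h*,\qquad Q:=G_{h/2}* .
\]
These are symmetric contractions on $L^2(\T^3)$, and $P=Q^2$. The first lemma is the only place where \eqref{eq:mcf} is used.

\begin{lem}[Weight]\label{lem:weight}
There is a smooth function $\phi$ on $\T^3\times[0,T']$ with
\[
C^{-1}d^2\le\phi\le d^2,\qquad \nabla^2\phi\le\Id,\qquad \partial_t\phi-\Delta\phi+2\le C\phi .
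\]
\end{lem}

The theorem will follow from the next estimate.

\begin{prop}[Energy inequality]\label{prop:energy}
Let $w_n:=\phi(\cdot,nh)+\sqrt h$. For all sufficiently small $h$ and $1\le n\le T'/h$,
\begin{equation}\label{eq:step}
E_h(u^n,w_n)+\frac1{2h}\int w_n\,|Q(u^n-u^{n-1})|^2\,dx\le(1+Ch)\,E_h(u^{n-1},w_{n-1}).
\end{equation}
\end{prop}

Its proof uses three more lemmas.

\begin{lem}[Monotonicity]\label{lem:mono}
For any measurable $f,g\colon\T^3\to\Sph^1$, the function $\Phi(t):=\int(1-g\cdot G_t*f)\,dx$ satisfies $t\Phi'(t)\le\Phi(t)$ for $t>0$. In particular, $\Phi(2h)\le2\Phi(h)$.
\end{lem}

The last two lemmas concern one step of the scheme. Given a measurable $f\colon\T^3\to\Sph^1$, we put
\begin{equation}\label{eq:notation}
v:=Pf,\qquad g:=\frac v{|v|},\qquad \delta:=g-f,\qquad e:=1-|v|=1-g\cdot Pf .
\end{equation}
Note that
\begin{equation}\label{eq:old}
0\le e\le 1-f\cdot Pf .
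\end{equation}
In both lemmas $w$ is a smooth function on $\T^3$ whose derivatives of orders two to four are bounded by $K$, and $C$ depends only on $K$.

\begin{lem}[Exchange]\label{lem:exchange}
If $\nabla^2w\le\Id$ and $h\le1$, then
\[
\int w\,(1-f\cdot Pg)\,dx\le\int\big(w+h(2-\Delta w)+Ch^{3/2}\big)\,e\,dx .
\]
\end{lem}

\begin{lem}[Dissipation]\label{lem:diss}
If $w\ge\sqrt h$ and $h$ is sufficiently small in terms of $K$, then
\[
hE_h(g,w)+\frac12\int w\,|Q\delta|^2\,dx\le\int w\,(1-f\cdot Pg)\,dx+Ch\int w\,e\,dx .
\]
\end{lem}

\section{Proofs of the lemmas and the main result}\label{sec:proofs}

Differentiating the Gaussian gives, for every bounded scalar function $f$,
\begin{equation}\label{eq:moments}
\begin{aligned}
\int z\,G_t(z)f(x+z)\,dz&=2t\,\nabla G_t*f(x),\\
\int z\otimes z\,G_t(z)f(x+z)\,dz&=\big(4t^2\nabla^2+2t\,\Id\big)G_t*f(x).
\end{aligned}
\end{equation}
We apply these formulas componentwise to vector fields. We write $g\cdot\nabla v$ for the vector $(g\cdot\partial_iv)_i$ and $g\cdot\nabla^2v$ for the matrix $(g\cdot\partial_i\partial_jv)_{ij}$.

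\subsection{Proof of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
Choose $\sigma>0$ such that, for $t\le T'$, the nearest point $\pi(x,t)\in\Gamma_t$ is unique and smooth on $\{d<2\sigma\}$, and $4\sigma|\kappa|\le1$. On this set let $\eta:=\frac12d^2$ and $y:=x-\pi$. Let $\tau$ and $\kappa\mathbf N$ be the unit tangent and the curvature vector at $\pi$, and put $a:=y\cdot\kappa\mathbf N$, so that $|a|\le\frac12$.

We have $\nabla\eta=y$ and, by \eqref{eq:mcf}, $\partial_t\eta=-a$. Differentiating $y\cdot\tau=0$ in $x$ gives $\nabla\pi=\tau\otimes\tau/(1-a)$. Hence
\begin{equation}\label{eq:eta}
\nabla^2\eta=\Id-\frac{\tau\otimes\tau}{1-a}\le\Id,\qquad
\partial_t\eta-\Delta\eta+2=-a-1+\frac1{1-a}=\frac{a^2}{1-a}\le C\eta .
\end{equation}
Let $\beta$ be smooth, non-decreasing and concave, with $\beta(s)=s$ for $s\le\sigma^2/4$ and $\beta$ constant for $s\ge\sigma^2/2$. Then $\phi:=\beta(\frac12d^2)$ is smooth and $C^{-1}d^2\le\phi\le d^2$. It is constant on $\{d\geq\sigma\}$, and on $\{d<2\sigma\}$
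\[
\nabla^2\phi=\beta'(\eta)\nabla^2\eta+\beta''(\eta)\,y\otimes y\le\Id .
\]
The last inequality of the lemma is \eqref{eq:eta} where $\frac12d^2<\sigma^2/4$. Elsewhere it holds because $\phi\ge\sigma^2/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
The operator $(1-t\Delta)G_t*$ has the Fourier multiplier $(1+s)\exp(-s)\in[0,1]$, where $s=4\pi^2t|k|^2$. Since $\|f\|=\|g\|=1$,
\[
\Phi(t)-t\Phi'(t)=1-\int g\cdot(1-t\Delta)G_t*f\,dx\ge0 .
\]
Thus $\Phi(t)/t$ is non-increasing.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
We begin with Kato's inequality. The function $m_\eps(p):=\sqrt{|p|^2+\eps^2}$ is convex, so the chain rule gives
\[
\nabla\big(m_\eps(v)\big)=\frac{v}{m_\eps(v)}\cdot\nabla v,\qquad
\nabla^2\big(m_\eps(v)\big)\ge\frac{v}{m_\eps(v)}\cdot\nabla^2v .
\]
As $\eps\to0$, $v/m_\eps(v)\to g$ boundedly and almost everywhere. Hence, for every smooth symmetric matrix field $B\ge0$,
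\begin{equation}\label{eq:kato}
g\cdot\nabla v=-\nabla e,\qquad
\int B:(g\cdot\nabla^2v)\,dx\le-\int\sum_{i,j}\partial_i\partial_jB_{ij}\;e\,dx .
\end{equation}

Now let $\rho(x,z):=G_h(z)\,(1-g(x)\cdot f(x+z))\ge0$. Since $G_h$ is even,
\begin{equation}\label{eq:swap}
\int w\,(1-f\cdot Pg)\,dx=\iint w(x+z)\,\rho(x,z)\,dz\,dx .
\end{equation}
By \eqref{eq:moments} and \eqref{eq:kato}, the moments of $\rho$ are
\[
\int\rho\,dz=e,\qquad \int z\,\rho\,dz=2h\nabla e,\qquad \int z\otimes z\,\rho\,dz=2h\,e\,\Id-4h^2\,g\cdot\nabla^2v .
\]
Moreover, $|z|^3G_h\le Ch^{3/2}G_{2h}$ and Lemma~\ref{lem:mono} give
\[
\iint|z|^3\rho\,dz\,dx\le Ch^{3/2}\Phi(2h)\le2Ch^{3/2}\Phi(h)=2Ch^{3/2}\int e\,dx .
\]
We expand $w(x+z)$ to second order in \eqref{eq:swap} and use $\int\nabla w\cdot\nabla e\,dx=-\int\Delta w\,e\,dx$. This yields
\begin{equation}\label{eq:taylor}
\int w\,(1-f\cdot Pg)\,dx\le\int\big(w-h\Delta w+Ch^{3/2}\big)e\,dx-2h^2\int\nabla^2w:(g\cdot\nabla^2v)\,dx .
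\end{equation}
In the last term write $-\nabla^2w=B-\Id$ with $B\ge0$. The part with $B$ is estimated by \eqref{eq:kato}. For the part with $\Id$, Lemma~\ref{lem:mono} gives $-h\int g\cdot\Delta v\,dx=h\Phi'(h)\le\int e\,dx$. Therefore
\[
-2h^2\int\nabla^2w:(g\cdot\nabla^2v)\,dx\le2h^2\int\Delta^2w\;e\,dx+2h\int e\,dx .
\]
Inserting this into \eqref{eq:taylor} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diss}]
We have $\delta\cdot Pg=\delta\cdot P\delta+\delta\cdot v$ and $\delta\cdot v=|v|(1-f\cdot g)=\frac12|v||\delta|^2$. Hence, pointwise,
\begin{equation}\label{eq:split}
1-f\cdot Pg=(1-g\cdot Pg)+\delta\cdot P\delta+\tfrac12|v||\delta|^2 .
\end{equation}
It remains to bound $\int w\,\delta\cdot P\delta\,dx$ from below. Taylor's formula, \eqref{eq:moments} and Young's convolution inequality give
\[
Q(w\delta)=w\,Q\delta+h(\nabla w\cdot\nabla)Q\delta+R,\qquad\|R\|\le Ch\|\delta\| .
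\]
We multiply by $Q\delta$ and integrate by parts. Then we use $\|Q\delta\|\le\|\delta\|$, Young's inequality and $w\ge\sqrt h$:
\begin{align*}
\int w\,\delta\cdot P\delta\,dx
&=\int\Big(w-\frac h2\Delta w\Big)|Q\delta|^2\,dx+\int R\cdot Q\delta\,dx\\
&\ge\int w|Q\delta|^2\,dx-\frac{\sqrt h}2\|Q\delta\|^2-Ch^{3/2}\|\delta\|^2\\
&\ge\frac12\int w|Q\delta|^2\,dx-Ch\int w|\delta|^2\,dx .
\end{align*}
Finally, $|\delta|^2=(|v|+e)|\delta|^2\le|v||\delta|^2+4e$. Once $Ch\le\frac12$, the contribution of $|v||\delta|^2$ is absorbed by the last term of \eqref{eq:split}, and the lemma follows.
\end{proof}

\subsection{Proof of the energy inequality, Proposition~\ref{prop:energy}}

Apply Lemmas~\ref{lem:diss} and~\ref{lem:exchange} with $f=u^{n-1}$, $g=u^n$ and $w=w_n$. Since $h^{3/2}\le hw_n$, the left-hand side of \eqref{eq:step} is at most
\[
\frac1h\int\big(w_n+h(2-\Delta w_n)+Chw_n\big)\,e\,dx .
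\]
Taylor's formula in time, Lemma~\ref{lem:weight} and $w_{n-1}\ge\sqrt h$ give
\[
w_n+h(2-\Delta w_n)\le w_{n-1}+h\,(\partial_t\phi-\Delta\phi+2)\big|_{t=(n-1)h}+Ch^2\le(1+Ch)\,w_{n-1}.
\]
Similarly, $w_n\le w_{n-1}+Ch\le Cw_{n-1}$. Now \eqref{eq:step} follows from \eqref{eq:old}.\qed

\subsection{Proof of the main result, Theorem~\ref{thm:main}}

\noindent\emph{Step 1: Bounds away from the filament.}
The tube $\{d^2(\cdot,0)<\sqrt h\}$ has volume at most $C\sqrt h$, and $0\le1-u^0\cdot Pu^0\le2$. Splitting the integral into this tube and its complement, we find
\[
\sqrt h\,E_h(u^0)\le C+E_h\big(u^0,d^2(\cdot,0)\big).
\]
Thus $E_h(u^0,w_0)\le C$ by \eqref{eq:hyp}, and iterating \eqref{eq:step} gives
\begin{equation}\label{eq:gronwall}
\max_{0\le n\le T'/h}E_h(u^n,w_n)+\frac1h\sum_{1\le n\le T'/h}\int w_n|Q(u^n-u^{n-1})|^2\,dx\le C .
\end{equation}
For $t\in[nh,(n+1)h)$ with $t\le T'$ we have $d^2(\cdot,t)\le Cw_n$. This proves \eqref{eq:conf}. Since $w_n\ge\sqrt h$, we also obtain
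\begin{equation}\label{eq:total}
hE_h(u^h(t))\le C\sqrt h\qquad(t\le T').
\end{equation}

Let $V^h:=Pu^h$. Every unit field $f$ satisfies
\begin{equation}\label{eq:differences}
\int G_h(z)\,|f(x+z)-f(x)|^2\,dz=2\,(1-f\cdot Pf)(x).
\end{equation}
By \eqref{eq:moments}, $\partial_iPf(x)=\int\frac{z_i}{2h}G_h(z)(f(x+z)-f(x))\,dz$. The Cauchy--Schwarz inequality therefore yields
\[
|Pf-f|^2\le2(1-f\cdot Pf),\qquad|\nabla Pf|^2\le\frac3h(1-f\cdot Pf).
\]
For $\delta=u^n-u^{n-1}$, Jensen's inequality and $Qw_n\le w_n+Ch\le Cw_n$ give
\[
\int w_n|P\delta|^2\,dx\le\int(Qw_n)\,|Q\delta|^2\,dx\le C\int w_n|Q\delta|^2\,dx .
\]
Together with \eqref{eq:gronwall} and \eqref{eq:total}, these estimates show that
\begin{equation}\label{eq:bounds}
\sup_{t\le T'}\|V^h-u^h\|^2\le C\sqrt h,\qquad
\sup_{t\le T'}\int d^2|\nabla V^h|^2\,dx+\int_h^{T'}\!\!\int d^2|\partial_t^hV^h|^2\,dx\,dt\le C .
\end{equation}

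\medskip\noindent\emph{Step 2: Compactness.}
For $t>h$ let $\hat V^h(t):=\frac1h\int_{t-h}^tV^h(s)\,ds$. Then
\[
\partial_t\hat V^h=\partial_t^hV^h,\qquad|\hat V^h-V^h|\le h\,|\partial_t^hV^h| .
\]
As $T'<T$ was arbitrary, \eqref{eq:bounds} shows that $\hat V^h$ is bounded in $H^1_\loc(U)$. By Rellich's theorem and a diagonal argument, a subsequence converges to some $u$, weakly in $H^1_\loc(U)$ and strongly in $L^2_\loc(U)$. This gives \eqref{eq:c3}.

By \eqref{eq:bounds}, $V^h$ and $u^h$ also converge to $u$ in $L^2_\loc(U)$. Since $|u^h|=1$ and $\Gamma$ is a null set, we obtain \eqref{eq:c1} and $|u|=1$. The gradients $\nabla V^h$ are bounded in $L^2_\loc(U)$ and converge to $\nabla u$ as distributions, which gives \eqref{eq:c2}. The bound \eqref{eq:limit} follows from \eqref{eq:bounds} by weak lower semicontinuity.

\medskip\noindent\emph{Step 3: The equation away from the filament.}
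For $a,b\in\R^2$ write $a^\perp:=(-a_2,a_1)$ and $a\wedge b:=a^\perp\cdot b$. The projection step implies $u^n\wedge Pu^{n-1}=0$, so that
\[
u^h\wedge\partial_t^hV^h=\frac1h\,u^h\wedge Pu^h\qquad(t\ge h).
\]
Let $\zeta\in C_c^\infty(U)$, and take $h$ so small that $\zeta$ vanishes for $t\le h$. Fix a time and put $f=u^h(t)$. By the antisymmetry of $\wedge$, Taylor's formula and \eqref{eq:moments},
\begin{align*}
\frac1h\int\zeta\,f\wedge Pf\,dx
&=-\frac1{2h}\iint G_h(z)\big(\zeta(x+z)-\zeta(x)\big)\,f(x)\wedge f(x+z)\,dz\,dx\\
&=-\int\nabla\zeta\cdot(f\wedge\nabla Pf)\,dx+r .
\end{align*}
The remainder is estimated by Cauchy--Schwarz, \eqref{eq:differences} and \eqref{eq:total}:
\[
|r|\le\frac Ch\iint|z|^2G_h(z)\,|f(x+z)-f(x)|\,dz\,dx\le C\big(hE_h(f)\big)^{1/2}\le Ch^{1/4}.
\]
We integrate in time and pass to the limit using \eqref{eq:c1}--\eqref{eq:c3}. The result is
\begin{equation}\label{eq:wedge}
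\iint\big(\zeta\,u\wedge\partial_tu+\nabla\zeta\cdot(u\wedge\nabla u)\big)\,dx\,dt=0 .
\end{equation}

By density, \eqref{eq:wedge} holds for every $\zeta\in H^1$ with compact support in $U$. Choose $\zeta=u\wedge\xi$ with $\xi\in C_c^\infty(U;\R^2)$. Since $|u|=1$, every first derivative of $u$ satisfies $\partial u=(u\wedge\partial u)\,u^\perp$. Consequently
\[
\zeta\,u\wedge\partial_tu=\xi\cdot\partial_tu,\qquad
\nabla\zeta\cdot(u\wedge\nabla u)=\nabla\xi:\nabla u-|\nabla u|^2\,u\cdot\xi ,
\]
and \eqref{eq:wedge} becomes the weak form of \eqref{eq:hmhf}.\qed

\begin{thebibliography}{99}

\bibitem{AS} L.~Ambrosio and H.~M. Soner. Level set approach to mean curvature flow in arbitrary codimension. \emph{J. Differential Geom.}, 43:693--737, 1996.

\bibitem{Chen} Y.~Chen. The weak solutions to the evolution problems of harmonic maps. \emph{Math. Z.}, 201:69--74, 1989.

\bibitem{EO} S.~Esedo\u{g}lu and F.~Otto. Threshold dynamics for networks with arbitrary surface tensions. \emph{Comm. Pure Appl. Math.}, 68:808--864, 2015.

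\bibitem{GO} E.~Goles and J.~Olivos. Comportement p\'eriodique des fonctions \`a seuil binaires et applications. \emph{Discrete Appl. Math.}, 3:93--105, 1981.

\bibitem{GFP} E.~Goles-Chacc, F.~Fogelman-Souli\'e and D.~Pellegrin. Decreasing energy functions as a tool for studying threshold networks. \emph{Discrete Appl. Math.}, 12:261--277, 1985.

\bibitem{Kato} T.~Kato. Schr\"odinger operators with singular potentials. \emph{Israel J. Math.}, 13:135--148, 1972.

\bibitem{KMS} K.~Koch, C.~Melcher and E.~S\"uli. Thresholding scheme for the half-harmonic map heat flow. arXiv:2609.25912, 2026.

\bibitem{LO} T.~Laux and F.~Otto. Brakke's inequality for the thresholding scheme. arXiv:1708.03071, 2017.

\bibitem{LY} T.~Laux and N.~K. Yip. Analysis of thresholding for codimension two motion by mean curvature: a gradient-flow approach. arXiv:1804.00747, 2018. Published as: Analysis of diffusion generated motion for mean curvature flow in codimension two: a gradient-flow approach. \emph{Arch. Ration. Mech. Anal.}, 232:1113--1163, 2019. Statement numbers refer to the arXiv version.

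\bibitem{Lin} F.-H. Lin. Complex Ginzburg--Landau equations and dynamics of vortices, filaments, and codimension-2 submanifolds. \emph{Comm. Pure Appl. Math.}, 51:385--441, 1998.

\bibitem{MBO} B.~Merriman, J.~K. Bence and S.~J. Osher. Diffusion generated motion by mean curvature. CAM Report 92-18, UCLA, 1992.

\bibitem{RMXO} S.~J. Ruuth, B.~Merriman, J.~Xin and S.~Osher. Diffusion-generated motion by mean curvature for filaments. \emph{J. Nonlinear Sci.}, 11:473--493, 2001.

\end{thebibliography}

\end{document}
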